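# Hamilton–Jacobi limits of individual-based evolution with competition and extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the birth–death–mutation process with density-dependent competition, when the population size is a power of $K$, mutation steps are of order $1/\log K$, and time is of order $\log K$. We show that the exponents of subpopulation sizes obey a Hamilton–Jacobi equation with a ceiling, enforced by competition, and a floor, at which lineages die out. For competition through the total population size, this is the equation conjectured by Champagnat, Méléard, Mirrahimi and Tran. We also treat trait-dependent competition, under which the population can split into coexisting types. For a class of analytic kernels in any dimension we prove uniqueness for the constrained equation, which was open even without the floor. The process converges until a lineage meets the floor critically, and for generic data this never happens.

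## 1. Introduction

Diekmann, Jabin, Mischler and Perthame [10] proposed to describe evolution under small, frequent mutations by a constrained Hamilton–Jacobi equation
$$
\partial_tU=r-\mathcal C[\mu_t]+H(x,\nabla U),\qquad U\le 1,\qquad \operatorname{supp}\mu_t\subset\{U(t,\cdot)=1\}.\tag{1.1}
$$
Here $U$ is a logarithmic population size, $\mu_t$ is the macroscopic population, and $\mathcal C[\mu_t](x)$ is the death rate due to competition. Two basic questions about (1.1) have remained open.

**What replaces (1.1) in a population of individuals?** Equation (1.1) lets subpopulations of much less than one individual drive evolution. This is the tail problem [5, 21], and deterministic corrections were proposed in [12, 17, 21].

Champagnat, Méléard, Mirrahimi and Tran [6] gave the first derivation of a Hamilton–Jacobi equation from an individual-based model, for a supercritical branching process; see also Jeddi [14]. In [7], building on [2], they allowed local extinction and obtained a state-constrained equation, after a generic shift of the initial exponent. These models have no competition. The equation expected under competition through the total mass is stated in [7, §1.3], where its derivation is left open. With competition, logarithmic limits are known for discrete trait spaces [8, 9, 11]. Front speeds under local regulation are studied in [16], in a different scaling.

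**Does (1.1) determine the evolution?** Convergence of deterministic models to (1.1) along subsequences is proved in [1, 20] for one resource and in [4, 5] for several. Competition kernels are treated in [15], under concavity assumptions that keep the population monomorphic. Uniqueness is known when competition acts through a single scalar [3, 18, 20]. Such competition excludes evolutionary branching, the phenomenon that motivated [10]. To our knowledge, no uniqueness theorem on a continuous trait space covers branching.

We prove three theorems.

- **Theorem A** gives convergence of the individual-based model with competition to a uniquely determined limit that includes extinction. It covers the case conjectured in [7] and a class of competition kernels that produce branching.
- **Theorem B** gives uniqueness for (1.1) with these kernels, in any dimension. It assumes nothing about concavity, the number of coexisting traits, or the time regularity of $\mu$. In dimension one it also covers the Gaussian kernel, for analytic data.
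- **Theorem C** shows that, for every positive bounded Lipschitz kernel, all limit points solve the limit problem.

Section 7 gives examples and states what remains open.

## 2. Model and results

### The process

Fix $T>0$ and put $\varepsilon=1/\log K$. Time is measured in units of $\log K$. Let $N^K_t$ be the point measure on $\mathbb R^d$ of the traits of the living individuals, and let
$$\mu^K_t=K^{-\kappa(t)}N^K_t .$$
The exponent $\kappa\in C^1([0,T])$ is positive; the usual model has $\kappa\equiv1$. An individual of trait $x$

- gives birth to a clone at rate $b(t,x)/\varepsilon$;
- gives birth at rate $p(x)/\varepsilon$ to a mutant of trait $x+\varepsilon h$, where $h$ has law $G$;
- dies at rate $\big(m(t,x)+\mathcal C[\mu_t^K](x)\big)/\varepsilon$.

The functions $b,m\ge0$ and $p$ are bounded, continuous and uniformly Lipschitz in $x$, and $\inf p>0$. The law $G$ has all exponential moments and charges every open half-space $\{h\cdot e>0\}$. Put $r=b+p-m$, fix an upper bound $\bar r>0$ for $r$, and set
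$$\tau=\min\kappa/\bar r .$$
Competition takes one of two forms.

- **(LV)** $\mathcal C[\mu](x)=\int c(x,y)\,\mu(dy)$, with $c$ positive, bounded and Lipschitz.
- **(S)** $\mathcal C[\mu](x)=f(x,\mu(\mathbb R^d))$, where $f(x,0)=0$ and $\partial_If(x,I)$ is bounded, Lipschitz and at least $c_0>0$.

We write *whp* for "with probability tending to one as $K\to\infty$". The initial exponent $u_0:\mathbb R^d\to[-\infty,\kappa(0)]$ has compact superlevel sets. We assume:

- $\mu^K_0(\mathbb R^d)\le M_0$ whp, for some constant $M_0$;
- $N^K_0(F)\le K^a$ whp, whenever $F$ is closed and $a>\sup_Fu_0$;
- $N^K_0(O)\ge K^a$ whp, whenever $O$ is open and $0<a<\sup_Ou_0$.

This allows a monomorphic initial population. Such initial conditions exist for every $u_0$. Indeed, choose points $x_j$ with $(x_j,u_0(x_j))$ dense in the graph of $u_0$ over $\{u_0>0\}$, and put $\lfloor \varepsilon K^{u_0(x_j)}\rfloor$ individuals at $x_j$ for $j\le\log K$.

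The local exponent of the population is
$$\beta^K_\delta(t,x)=\varepsilon\log\big(1+N^K_t(B(x,\delta))\big).$$

### The limit problem

Define
$$\lambda(q)=\int(e^{q\cdot h}-1)\,G(dh),\qquad \Lambda(x,q)=p(x)\lambda(q),\qquad L(x,v)=\sup_q\,\{q\cdot v-\Lambda(x,q)\}.$$
A *field* is a bounded measurable function $D(t,x)\ge0$ that is uniformly Lipschitz in $x$. Given a field, the value of an absolutely continuous path $\gamma$ is
$$V_\gamma(t)=u_0(\gamma_0)+\int_0^t\big[(r-D)(s,\gamma_s)-L(\gamma_s,\dot\gamma_s)\big]\,ds .$$
A path on $[0,t]$ is *viable* if $V_\gamma\ge0$ on $[0,t]$, and *strictly viable* if $V_\gamma>0$ there. Set
$$
\begin{aligned}
U(t,x)&=\sup\{V_\gamma(t):\gamma_t=x\},\\
\overline u(t,x)&=\sup\{V_\gamma(t):\gamma_t=x,\ \gamma\text{ viable}\},\\
\underline u(t,x)&=\sup\{V_\gamma(t):\gamma_t=x,\ \gamma\text{ strictly viable}\},
\end{aligned}
$$
with $\sup\emptyset=0$ in the last two lines.

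As in [3, 4, 7], we work with these control formulas. Let $(\mu_t)$ be a measurable family of nonnegative measures of bounded mass, and take $D(t,\cdot)=\mathcal C[\mu_t]$.

- $\mu$ solves the **classical problem** if $U\le\kappa$ and $\operatorname{supp}\mu_t\subset\{U(t,\cdot)=\kappa(t)\}$ for a.e. $t$.
- $\mu$ solves the **problem with extinction** if $\underline u\le\kappa$ and $\operatorname{supp}\mu_t\subset\{\overline u(t,\cdot)\ge\kappa(t)\}$ for a.e. $t$.

The first problem is (1.1), with $H(x,q)=\Lambda(x,-q)$. When $\underline u=\overline u=:u$, the second is
$$
\begin{cases}
\partial_tu=r-\mathcal C[\mu_t]+\Lambda(x,-\nabla u)&\text{in }\{u>0\},\\
0\le u\le\kappa,\qquad\operatorname{supp}\mu_t\subset\{u(t,\cdot)=\kappa(t)\},
\end{cases}\tag{2.1}
$$
with the state constraint of [7] at the free boundary. Lemmas 3.2 and 3.4 show that, for $t>0$, $u$ is continuous and is locally an unconstrained value function where it is positive. In case (S) with $\kappa\equiv1$, the system for $u-1$ is the one conjectured in [7].

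### Results

We consider three cases. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\mathcal T_\varrho=\{z\in\mathbb C^d:|\operatorname{Im}z|<\varrho\}$.

**(U1)** Competition is of type (S). Either $f$ is linear in $I$, or $G$ is centred and $r-\dot\kappa$ does not depend on $t$.

**(U2)** Competition is of type (LV), with $c(x,y)=k(x-y)$, $k\in L^1$, and
$$\hat k(\xi)\asymp\langle\xi\rangle^{\alpha}e^{-2\rho|\xi|}\qquad\text{for some }\alpha\in\mathbb R,\ \rho>0 .$$
The functions $p$ and $r(t,\cdot)$ have uniformly bounded holomorphic extensions to $\mathcal T_{\rho_1}$, for some $\rho_1>\rho$.

**(U3)** Competition is of type (LV), with $d=1$, $c(x,y)=k(x-y)$, $k\in L^1$ and $0\le\hat k\le Ce^{-2\rho|\xi|}$ for some $\rho>0$. The rate $p$ is constant and $u_0$ is real analytic. The functions $r(t,\cdot)$ have uniformly bounded holomorphic extensions to some strip $\mathcal T_{\rho_1}$.

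The kernels in (U2) include $(1+|x|^2/\ell^2)^{-s}$ for every $s>d/2$, and $1/\cosh x$ when $d=1$. They also include any Gaussian plus an arbitrarily small positive multiple of one of these. Case (U3) includes the Gaussian itself.

For small $\theta\in C^1([0,T])$, the *$\theta$-model* has data
$$(u_0+\theta(0),\ r+\dot\theta,\ \kappa+\theta),$$
obtained by adding $\dot\theta^+$ to $b$ and $\dot\theta^-$ to $m$. This adds $\theta(t)$ to every $V_\gamma(t)$. It leaves the classical problem unchanged and moves only the floor relative to the ceiling. We write $d_{BL}$ for the bounded Lipschitz distance.

**Theorem A.** *Assume (U1) or (U2). There is $T_*\in[0,T]$ such that the following hold with $T_1=\min(T,T_*+\tau)$.*

1. *The problem with extinction has a solution $\mu$ on $[0,T_1]$. Its field $\mathcal C[\mu]$ is unique, and under (U2) so is $\mu$. The time $T_*$ is the largest time such that $\underline u=\overline u=:u$ on $[0,T_*]\times\mathbb R^d$.*
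2. *For every $\eta>0$ and all sufficiently small $\delta>0$, whp*
$$|\beta^K_\delta-u|\le\eta\quad\text{on }[\eta,T_*]\times\mathbb R^d .$$
*If no viable path reaches a given compact subset of $[0,T_1]\times\mathbb R^d$, then whp no individual visits it.*
3. *In probability, $\int_0^{T_1}\|\mathcal C[\mu^K_t]-\mathcal C[\mu_t]\|_\infty\,dt\to0$. Under (U2), also $\int_0^{T_1}d_{BL}(\mu^K_t,\mu_t)\,dt\to0$.*
4. *For a residual set of $\theta$ in a $C^1$ neighbourhood of $0$, the $\theta$-model has $T_*=T$.*

**Theorem B.** *Assume (U1), (U2) or (U3). Two solutions of the classical problem on $[0,T]$ have the same field and the same $U$. Under (U2) or (U3) they have the same $\mu_t$ for a.e. $t$. This also holds for the diffusive Hamiltonian $\lambda(q)=|q|^2$.*

Case (U1) of Theorem B is essentially due to Calvez and Lam [3]. Cases (U2) and (U3) are new.

**Theorem C.** *Assume only (LV). Let $\eta>0$ and let $\delta>0$ be sufficiently small. Then whp there is a solution $\mu$ of the problem with extinction on $[0,T]$ such that*
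$$d_{BL}(\mu^K_t\,dt,\ \mu_t\,dt)\le\eta,\qquad \underline u-\eta\le\beta^K_\delta\le\overline u+\eta\quad\text{on }[\eta,T]\times\mathbb R^d .$$

The proof has three parts. We first weight each individual by the competition its ancestors experienced, so that the interaction cancels from the additive martingales (Section 4). We then prove Theorem B by an energy estimate in the norm defined by $k$ (Section 5). Finally, a lineage needs time at least $\tau$ to climb from the floor to the ceiling. The problem with extinction is therefore a succession of classical problems (Section 6).

## 3. The control problem

For a Lipschitz function or left-continuous step function $q:[0,T]\to\mathbb R^d$, and a càdlàg path $X$, put
$$A^q_t(X)=\int_0^tq_s\cdot dX_s-\int_0^t\Lambda(X_s,q_s)\,ds .$$
The first integral is defined by integration by parts, and
$$|A_t^q(X)-A_t^q(X')|\le C_q\sup_{s\le t}|X_s-X'_s|.$$
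Let $\mathcal Q$ be the countable set of step functions with rational values and jump times. The *action* of a path is $\int L(\gamma,\dot\gamma)$.

**Lemma 3.1.**

(a) *$L$ is finite, nonnegative and smooth in $v$, and $|v|+|\nabla_xL|+|\nabla_vL|\le C(1+L)$. In particular,*
$$1+L(x+y,v+z)\le e^{C(|y|+|z|)}\,(1+L(x,v)).\tag{3.1}$$

(b) *For continuous $\gamma$, $\sup_{q\in\mathcal Q}A^q_t(\gamma)$ equals the action on $[0,t]$ if $\gamma$ is absolutely continuous, and $+\infty$ otherwise. The action is lower semicontinuous under uniform convergence, and paths of bounded action are equicontinuous.*

*Proof.* (a) The function $\lambda$ is smooth and superlinear, has positive definite Hessian, and vanishes at $0$. This gives the first assertions and the bound on $|v|$. With $q=\nabla_vL$ we have
$$L=p\,\big(q\cdot\nabla\lambda(q)-\lambda(q)\big),\qquad \nabla_xL=-\lambda(q)\nabla p .$$
The inequality $e^z(2-z)\le e$ gives $-1\le\lambda(q)\le L/p+1$. Superlinearity gives $|q|\le C+\lambda(q)$. The same bounds are immediate for $\lambda(q)=|q|^2$.

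(b) The supremum is at most the action. Suppose that it equals $S<\infty$. By continuity of $\gamma$, all step functions may be used. Taking $|q|=j$ on disjoint intervals $(a_i,b_i]$, and $q=0$ elsewhere, gives
$$j\sum_i|\gamma(b_i)-\gamma(a_i)|\le S+C_j\sum_i(b_i-a_i).$$
So $\gamma$ is absolutely continuous, with a modulus depending only on $S$. By dominated convergence, all bounded measurable $q$ may now be used. Take $q=\nabla_vL(\gamma,\dot\gamma)\mathbf 1_{|\dot\gamma|\le j}$ and let $j\to\infty$. Lower semicontinuity follows because each $A^q_t$ is continuous. ∎

Viable paths start in $\{u_0\ge0\}$ and have action at most $\kappa(0)+\bar rT$. They therefore stay in a fixed closed ball $\mathcal B$.

We write $D^n\to D$ if the fields have uniform sup and Lipschitz bounds and $\int_0^tD^n(s,x)\,ds\to\int_0^tD(s,x)\,ds$ for all $t,x$. If also $X^n\to\gamma$ uniformly, with $\gamma$ continuous, then
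$$\int_0^tD^n(s,X^n_s)\,ds\to\int_0^tD(s,\gamma_s)\,ds\quad\text{uniformly in }t.\tag{3.2}$$
To see this, approximate $\gamma$ by a step function.

**Lemma 3.2.**

(a) *For $t_0>0$, the functions $\underline u$ and $\overline u$ are uniformly continuous on $[t_0,T]\times\mathbb R^d$. The modulus depends on $D$ only through its bounds.*

(b) *Let $D^n\to D$, $\theta_n\to0$ in $C^1$, and $(t_n,x_n)\to(t,x)$. Compute $\underline u^n,\overline u^n$ in the $\theta_n$-model with field $D^n$. Then*
$$\limsup\overline u^n(t_n,x_n)\le\overline u(t,x),\qquad\liminf\underline u^n(t,x)\ge\underline u(t,x).$$

*Proof.* (a) Let $\gamma$ be viable, or strictly viable, and end at $(t,x)$ with $t\ge t_0$ and $V_\gamma(t)\ge4\eta$. Extend it by a constant. Put $h=\min(t_0,\eta/\bar r)$. Since $\dot V_\gamma\le\bar r$, we have $V_\gamma\ge3\eta$ on $[t-h,t]$. Also $V_\gamma(t')\ge V_\gamma(t)-C|t'-t|$.

For $(t',x')$ near $(t,x)$, add to $\gamma$ on $[t-h,t']$ the affine function that vanishes at $t-h$ and moves the endpoint to $x'$. By equicontinuity this correction is small in $C^1$, uniformly in $\gamma$. By (3.1) and the action bound, it changes $V_\gamma$ by a uniformly small amount. The new path is again viable, or strictly viable, and its final value is at least $V_\gamma(t)-\eta$. Values below $4\eta$ need no argument, since both functions are nonnegative.

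(b) Nearly optimal viable paths have a uniformly convergent subsequence. By (3.2), lower semicontinuity of the action and upper semicontinuity of $u_0$, the limit is viable and has at least the limiting value. For the second inequality, a fixed strictly viable path remains strictly viable for large $n$. ∎

In particular, the *top set* $Z_D=\{(t,x):\overline u(t,x)\ge\kappa(t)\}$ is compact. We write $Z(t)$ for the time section of a set $Z$. The same compactness argument shows that the supremum defining $U(t,x)$ is attained when it is finite.

**Lemma 3.3.** *If $U\le\kappa$, then $Z=\{U=\kappa\}$ is compact, and for a.e. $t$*
$$r(t,x)-D(t,x)=\dot\kappa(t)\qquad\text{for all }x\in Z(t).$$

*Proof.* Compactness follows as in Lemma 3.2(b). Almost every $t$ is a Lebesgue point of $D(\cdot,x)$ for all rational $x$, and hence for all $x$. Take a maximizing path ending at $(t,x)\in Z$. Continue it by $\dot\gamma=\nabla_q\Lambda(\gamma,0)$, along which $L=0$. Then $V_\gamma-\kappa$ has a maximum at $t$. Right difference quotients give $r-D\le\dot\kappa$. Left difference quotients and $L\ge0$ give the reverse inequality. ∎

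**Lemma 3.4 (the floor acts with a delay).** *Suppose that $\underline u(t_0,\cdot)=\overline u(t_0,\cdot)$. If $t_0=0$, put $U_0=u_0$. Otherwise put $U_0=\overline u(t_0,\cdot)$ on $\mathcal B$ and $U_0=-\infty$ elsewhere. Let $U$ be the unconstrained value function started from $U_0$ at time $t_0$. Then $\overline u\le U^+$, and*
$$U(t,x)>\bar r\,(t-t_0)\quad\Longrightarrow\quad U(t,x)=\underline u(t,x)=\overline u(t,x).$$
*If also $\underline u\le\kappa$, then $U\le\kappa$ and $Z_D=\{U=\kappa\}$ for $t_0\le t<t_0+\tau$.*

*Proof.* Restricting viable paths to $[t_0,t]$ gives $\overline u\le U^+$. Consider a path on $[t_0,t]$ with final value greater than $\bar r(t-t_0)$. Its running value is bounded below by a positive constant. Preceding it with a nearly optimal strictly viable path on $[0,t_0]$ gives $\underline u(t,x)\ge U(t,x)$. The last assertion follows because $\kappa(t)>\bar r(t-t_0)$. ∎

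### Relaxed solutions

In case (S), the total mass could a priori oscillate rapidly. We allow for this as follows. Let $\iota(t,x)\ge0$ be the continuous function defined by $f(x,\iota)=(r-\dot\kappa)^+$. For compact $Z$, put
$$I_Z(t)=\max\{\iota(t,x):x\in Z(t)\},\qquad\max\emptyset=0 .$$
This function is upper semicontinuous.

Fix a constant $M$, to be chosen in Lemma 4.1. A field $D$ is a *relaxed solution* if $\underline u\le\kappa$ and, for a.e. $t$:

- in case (LV), $D(t,\cdot)=\mathcal C[\mu_t]$, where $\mu_t$ has mass at most $M$ and is supported in $Z_D(t)$;
- in case (S), $D(t,\cdot)=\int f(\cdot,I)\,\nu_t(dI)$, where $\nu_t$ is a probability measure on $[0,\min(M,I_{Z_D}(t))]$.

In case (LV) this is just a solution of the problem with extinction, with a mass bound.

**Lemma 3.5.**

(a) *If $\theta_n\to\theta$ and $D^n$ is a relaxed solution of the $\theta_n$-model, then a subsequence converges to a relaxed solution of the $\theta$-model.*

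(b) *Let $D$ be a relaxed solution, or the field of a solution of the problem with extinction. Suppose that $\underline u(t_0,\cdot)=\overline u(t_0,\cdot)$. On $[t_0,t_0+\tau)$, $D$ is the field of a solution of the classical problem with datum $U_0$, supported in $Z_D$. In case (S), $\nu_t$ is a Dirac mass for a.e. such $t$.*

*Proof.* (a) Extract a weak limit of $\mu^n_t\,dt$, or of $\nu^n_t\,dt$. Then $D^n\to D$. By Lemma 3.2(b), $\underline u\le\kappa$, and limits of points of $Z_{D^n}$ lie in $Z_D$. Hence the support conditions pass to the limit.

(b) By Lemma 3.4, only the relaxed case (S) needs an argument. Put $I(t)=I_{Z_D}(t)$. If $I(t)=0$, then $\nu_t=\delta_0$. Otherwise choose, measurably in $t$, a point $x_t\in Z_D(t)$ with $\iota(t,x_t)=I(t)$. Lemma 3.3 gives
$$\int f(x_t,I)\,\nu_t(dI)=f(x_t,I(t)).$$
Since $f$ is strictly increasing in $I$, we get $\nu_t=\delta_{I(t)}$. Take $\mu_t=I(t)\delta_{x_t}$. ∎

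## 4. The stochastic limit

Additive martingales and estimates along tubes are standard for independent branching; see [2, 7]. We use versions that remain valid under interaction.

Put $D^K(t,\cdot)=\mathcal C[\mu^K_t]$, and let $V^K_\gamma$ be the path value in this random field. For an individual $i$ alive at time $t$, let $X_i(s)$ be the trait of its ancestor at time $s\le t$. Given $q$, assign it the weight
$$w_i(t)=K^{\,A^q_t(X_i)-\int_0^t(r-D^K)(s,X_i(s))\,ds}.$$
A clone inherits its parent's weight. A mutant with step $\varepsilon h$ has that weight multiplied by $e^{q_t\cdot h}$. Between events, $\dot w_i=-\varepsilon^{-1}(\Lambda+r-D^K)w_i$.

Adding these contributions, an individual of trait $x$ contributes to the drift of $\sum_iw_i(t)\psi(t,X_i(t))$ the amount
$$w_i(t)\Big[\partial_t\psi(t,x)+\frac{p(x)}\varepsilon\int e^{q_t\cdot h}\big(\psi(t,x+\varepsilon h)-\psi(t,x)\big)G(dh)\Big].\tag{4.1}$$
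The competition term has cancelled.

The total mass $Y_t=\mu^K_t(\mathbb R^d)$ satisfies
$$Y_t=Y_0+\frac1\varepsilon\int_0^t\langle r-\dot\kappa-D^K,\mu^K_s\rangle\,ds+\mathcal N_t,\tag{4.2}$$
where $\mathcal N$ is a local martingale.

**Lemma 4.1.**

(a) *If $q\in\mathcal Q$, $F$ is closed and $a>\sup_Fu_0$, then whp*
$$\sup_{t\le T}\ \sum_{i:\,X_i(0)\in F}w_i(t)\le K^a .$$

(b) *After enlarging $\mathcal B$, there is $M$ such that whp all traits lie in $\mathcal B$ and $Y\le M$ on $[0,T]$. Moreover $\sup_t|\mathcal N_t|\to0$ in probability.*

*Proof.* (a) By (4.1), the sum is a nonnegative local martingale starting from $N^K_0(F)$. Apply the maximal inequality conditionally on the initial state.

(b) Initially all traits lie in a fixed ball whp. Apply (a) with $F=\mathbb R^d$ and with $q$ equal to plus or minus a basis vector. Since $r-D^K\le\bar r$, this bounds $|X_i(t)-X_i(0)|$ by a constant.

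While all traits lie in $\mathcal B$, we have $D^K\ge c_1Y$ on $\mathcal B$ for some $c_1>0$. So the drift in (4.2) is nonpositive when $Y$ exceeds a constant $M_1\ge M_0$. Put $M=M_1+1$. Stop when $Y>M$ or a trait leaves $\mathcal B$. Up to that time,
$$\langle\mathcal N\rangle\le C\varepsilon^{-1}K^{-\min\kappa}\to0.$$
An upcrossing of $[M_1,M]$ requires an increment of $\mathcal N$ of at least $1-o(1)$. Doob's inequality finishes the proof. ∎

The constants $\mathcal B$ and $M$ can be chosen uniformly for all small $\theta$.

**Lemma 4.2.** *Let $\gamma\in C^2([0,T])$ and $0<\eta<u_0(\gamma_0)$. Then whp*
$$N^K_t(B(\gamma_t,\eta))\ge K^{V^K_\gamma(t)-\eta}$$
*for every $t$ such that $\min_{[0,t]}V^K_\gamma>\eta$.*

*Proof.* Use the Lipschitz function $q=\nabla_vL(\gamma,\dot\gamma)$. Then $\dot\gamma=\nabla_q\Lambda(\gamma,q)$, and $A^q_t(\gamma)$ is the action of $\gamma$. Let $\zeta\le T$ be the first time at which $V^K_\gamma\le\eta$ or $Y>M$, with $\zeta=T$ if there is none.

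For $\delta<\eta$, to be chosen, put
$$\Gamma=2\operatorname{Lip}(p)\sup_t|\nabla\lambda(q_t)|,\qquad\psi(t,x)=1-\delta^{-2}e^{\Gamma(T-t)}|x-\gamma_t|^2 .$$
Let $\mathcal I_t$ be the set of individuals alive at time $t$ with $\psi(0,X_i(0))>3/4$ and $|X_i(s)-\gamma_s|<\delta$ for all $s\le t$. Whp,
$$n_0:=|\mathcal I_0|\ge K^{u_0(\gamma_0)-\eta/4}.$$
We condition on such an initial state.

For $t\le\zeta$ and $i\in\mathcal I_t$, we have $\varepsilon\log w_i(t)\le u_0(\gamma_0)-V^K_\gamma(t)+C\delta$. Choose $\delta$ with $C\delta\le\eta/4$. Then
$$w_i(t)\le n_0K^{-V^K_\gamma(t)+\eta/2}\le n_0K^{-\eta/2}.\tag{4.3}$$

Define
$$S_t=\sum_{i\in\mathcal I_t}w_i(t),\qquad S^\psi_t=\sum_{i\in\mathcal I_t}w_i(t)\,\psi(t,X_i(t))\le S_t .$$
The process $S$ is a nonnegative supermartingale, so $\mathbb ES_t\le n_0$. Since $\psi\le0$ outside the tube, discarding individuals that leave the tube can only increase $S^\psi$. With $y=x-\gamma_t$, the bracket in (4.1) equals
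$$\delta^{-2}e^{\Gamma(T-t)}\Big[\Gamma|y|^2-2\,(p(x)-p(\gamma_t))\,y\cdot\nabla\lambda(q_t)-\varepsilon p(x)\int|h|^2e^{q_t\cdot h}G(dh)\Big],$$
which is at least $-C\varepsilon$. Therefore
$$S^\psi_t\ge\tfrac34n_0-C\varepsilon\int_0^tS_s\,ds+\mathcal M_t,$$
where $\mathcal M$ is a local martingale starting at $0$.

Before $\zeta$, all individual rates are at most $C/\varepsilon$, and $\psi$ is bounded in the tube. By (4.3),
$$\mathbb E\langle\mathcal M\rangle_\zeta\le\frac C\varepsilon\,\mathbb E\int_0^\zeta\sum_{i\in\mathcal I_s}w_i(s)^2\,ds\le\frac C\varepsilon K^{-\eta/2}n_0^2=o(n_0^2).$$
The inequalities of Markov and Doob give $S_t\ge n_0/2$ for all $t\le\zeta$, whp. By (4.3) again, $|\mathcal I_t|\ge\frac12K^{V^K_\gamma(t)-\eta/2}$. Finally, $Y\le M$ on $[0,T]$ whp. ∎

### Passing to the limit

Consider the following countable list of conditions, each of which holds whp:

- Lemma 4.1(a), for $q\in\mathcal Q$, rational $a$, and $F$ a closed rational ball or $\mathbb R^d$;
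- the bounds of Lemma 4.1(b), and $\sup|\mathcal N|\le1/j$ for each $j\ge 1$;
- Lemma 4.2, for rational $\eta$ and $\gamma=x_j+P$, where $P$ is a rational polynomial with $P(0)=0$ and the $x_j$ are as in Section 2.

A *good sequence* is a sequence $K_n\to\infty$, together with one realization of each process, such that every condition holds for all large $n$. Good sequences exist.

To prove that a property holds whp, it suffices to show that every good sequence has a subsequence along which it holds. Indeed, there is then a $j$ such that the first $j$ conditions imply the property for $K\ge j$. Otherwise we could build a good sequence on which it always fails.

**Proposition 4.3.** *Every good sequence has a subsequence along which $D^{K_n}$ converges to a relaxed solution $D$. Along any further subsequence, and for any $t_n\to t$, the following hold.*

(i) *Let $\mathcal J_n$ be nonempty sets of individuals alive at time $t_n$. There is a viable path $\gamma$ on $[0,t]$, whose endpoint is a subsequential limit of traits from $\mathcal J_n$, with*
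$$\limsup\varepsilon_n\log|\mathcal J_n|\le V_\gamma(t).$$

(ii) *For open $O$, $\ \liminf\varepsilon_n\log(1+N^{K_n}_{t_n}(O))\ge\sup_O\underline u(t,\cdot)$.*

*Proof.* Extract weak limits $\mu^{K_n}_t\,dt\to\mu_t\,dt$ and $\delta_{Y^n_t}\,dt\to\nu_t\,dt$. Then $D^{K_n}\to D$, where $D=\mathcal C[\mu]$ in case (LV) and $D=\int f(\cdot,I)\,\nu_t(dI)$ in case (S).

*Proof of (i).* Extend ancestral lines as constants after $t_n$. Apply Lemma 4.1(a) with $F=\mathbb R^d$ and $q=\pm je\,\mathbf 1_{(s_0,T]}$, where $e$ is a basis vector and $s_0$ is rational. For large $n$, all lines satisfy
$$j\,|X_i(s)-X_i(s_0)|\le C+C_j(s-s_0),\qquad s\ge s_0 .$$
So for each $\delta>0$ there is a finite time grid such that, for large $n$, every line oscillates by at most $\delta$ on each cell. The lines then fall into a bounded number of classes of uniform diameter at most $3\delta$.

Let $\delta=\delta_n\to0$ so slowly that the number of classes is $K_n^{o(1)}$. Let $\mathcal J'_n$ be the largest class in $\mathcal J_n$. Pass to a subsequence realizing the limsup. By the Arzelà–Ascoli argument, along a further subsequence all lines of $\mathcal J'_n$ converge uniformly to one continuous path $\gamma$.

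Let $q\in\mathcal Q$ and let $a>u_0(\gamma_0)$ be rational. Apply Lemma 4.1(a) to a small ball around $\gamma_0$, and use (3.2):
$$0\le\lim\varepsilon_n\log|\mathcal J'_n|\le a+\int_0^t(r-D)(s,\gamma_s)\,ds-A^q_t(\gamma).$$
Optimize over $a$ and $q$. By Lemma 3.1(b), $\gamma$ is absolutely continuous and the limit is at most $V_\gamma(t)$. The same inequality, applied to a single ancestor at time $s<t$, gives $V_\gamma(s)\ge0$.

*Proof of (ii).* Let $\gamma$ be strictly viable with $\gamma_t\in O$, and extend it by a constant. We can approximate $\gamma$ and $V_\gamma$ uniformly using paths from the countable list. First replace $\dot\gamma$ by $\dot\gamma\mathbf 1_{|\dot\gamma|\le j}$, using (3.1) and dominated convergence. Then approximate this bounded velocity boundedly a.e. by rational polynomials, and approximate $(\gamma_0,u_0(\gamma_0))$ by points $(x_j,u_0(x_j))$. For each fixed path, $V^{K_n}_\gamma\to V_\gamma$ uniformly. Lemma 4.2 now gives (ii).

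*The constraints.* From (ii) and $Y^n\le M$ we get $\underline u\le\kappa$. From (i) we get
$$\sup_s\ \mu^{K_n}_s\{x:(s,x)\in F\}\to0\qquad\text{for every closed $F$ disjoint from }Z_D.\tag{4.4}$$
This completes case (LV).

In case (S), fix $t>0$ and $I'>I_{Z_D}(t)$. For small $h$, the function $r-\dot\kappa-f(\cdot,I')$ is bounded above by a negative constant near the part of $Z_D$ with times in $[t-h,t]$. By (4.4), on this time interval the drift in (4.2) is at most $-c'/\varepsilon_n$ whenever $Y^n\ge I'$, for some $c'>0$. Since $Y^n\le M$ and the martingale term tends to zero uniformly, $\limsup Y^n_t\le I'$. Thus $\nu_t$ is supported in $[0,I_{Z_D}(t)]$ for a.e. $t$. ∎

**Proof of Theorem C.** Along the subsequence of Proposition 4.3, for small $\delta$ and large $n$,
$$\underline u-\eta\le\beta^{K_n}_\delta\le\overline u+\eta\quad\text{on }[\eta,T]\times\mathbb R^d.\tag{4.5}$$
Otherwise there would be violations at points $(t_n,x_n)\to(t,x)$, since all three functions vanish outside a fixed ball. Eventually $B(x,\delta/2)\subset B(x_n,\delta)\subset B(x,2\delta)$. Then (i), (ii) and Lemma 3.2(a) give a contradiction. The admissible range of $\delta$ does not depend on the sequence, because the modulus of continuity is uniform. The reduction to good sequences proves the theorem. ∎

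Estimate (4.5) also holds in case (S), by the same proof.

## 5. Proof of Theorem B

Let $\mu^1,\mu^2$ solve the classical problem, with fields $D^i$, value functions $U^i$ and top sets $Z^i=\{U^i=\kappa\}$. Put $\phi=D^1-D^2$. Let $t_0$ be the largest time such that $\phi=0$ a.e. on $[0,t_0]$, and suppose $t_0<T$. We show that $\phi=0$ slightly beyond $t_0$. Throughout, $t-t_0$ is small.

Following [3], we test the maximizers of each problem in the other. If $\gamma^i$ is a maximizer for $U^i$ ending at $(t,x^i)\in Z^i$, then
$$\int_{t_0}^t\phi(s,\gamma^1_s)\,ds\le0,\qquad\int_{t_0}^t\phi(s,\gamma^2_s)\,ds\ge\kappa(t)-U^1(t,x^2)\ge0.\tag{5.1}$$

### 5.1 Case (U1)

By Lemma 3.3, the mass of $\mu^i_t$ equals $I^i(t):=I_{Z^i}(t)$ for a.e. $t$.

Suppose first that $G$ is centred and $r-\dot\kappa$ is independent of $t$. We claim that $I^i$ is nondecreasing. Constant paths have zero action. So if $I^i(t)>0$ is attained at $x$, then
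$$\int_t^{t'}\big[f(x,I^i(t))-f(x,I^i(s))\big]\,ds\le0\qquad\text{for all }t'>t.$$
Hence there are $s>t$ arbitrarily close to $t$ with $I^i(s)\ge I^i(t)$. This also holds when $I^i(t)=0$. An upper semicontinuous function with this property is nondecreasing.

Put $J(t)=\int_{t_0}^t(I^1-I^2)$. Then $\phi=g\dot J$, where
$$g(s,x)=\int_0^1\partial_If\big(x,\vartheta I^1(s)+(1-\vartheta)I^2(s)\big)\,d\vartheta\ge c_0 .$$
The maximizer $\gamma^1$ has value at most $\kappa(t_0)$ at time $t_0$, and value $\kappa(t)$ at time $t$. Its action and its length on $[t_0,t]$ are therefore $O(t-t_0)$.

It follows that the variation of $g(s,\gamma^1_s)$ on $(t_0,t]$ is at most $\omega(t)$, where $\omega$ is nondecreasing and $\omega(t)\to0$ as $t\downarrow t_0$. This uses the monotonicity of the $I^i$, except when $f$ is linear, in which case $g$ does not depend on $s$.

Integrating by parts in (5.1) gives $c_0J(t)\le\omega(t)\sup_{[t_0,t]}|J|$ whenever $I^1(t)>0$. At a.e. other time, $\dot J\le0$. So the bound holds at all times. By symmetry it also holds for $-J$. Thus $J=0$ as long as $\omega<c_0$.

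### 5.2 An energy inequality in cases (U2) and (U3)

For a finite signed measure $\sigma$, put
$$\|\sigma\|_k^2=\iint k(x-y)\,\sigma(dx)\sigma(dy)=(2\pi)^{-d}\int\hat k\,|\hat\sigma|^2 .$$
This quadratic form is used in [13] to study selection without mutation. It is a norm on compactly supported measures, since their Fourier transforms are entire. By Cauchy–Schwarz, for $\varrho<\rho$,
$$\sup_{\mathcal T_\varrho}|\nabla^j(k*\sigma)|\le C_{j,\varrho}\|\sigma\|_k.\tag{5.2}$$
Set
$$\sigma_t=\mu^1_t-\mu^2_t,\qquad\Sigma_t=\int_{t_0}^t\sigma_s\,ds,\qquad\Phi_t=k*\Sigma_t,\qquad a(t)=\sup_{t_0\le s\le t}\|\Sigma_s\|_k .$$
Thus $\partial_t\Phi=\phi$. We must show that $a$ vanishes near $t_0$.

**Maximizers belong to a holomorphic family.** A maximizer ending at $(t,x)\in Z^i$ is also optimal with its endpoint free, because $U^i\le\kappa$. Lemma 3.1(a) justifies differentiating its value along Lipschitz variations. The path $X$ and its momentum $Q=\nabla_vL(X,\dot X)$ therefore satisfy
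$$
\begin{cases}
\dot X=\nabla_q\Lambda(X,Q),&X(t)=x,\\
\dot Q=-\nabla_x\Lambda(X,Q)-\nabla(r-D^i)(s,X),\quad&Q(t)=0.
\end{cases}\tag{5.3}
$$
This terminal value problem does not involve $u_0$, and it makes sense for every $x$. Denote its solution by $(X^i,Q^i)(s;t,x)$.

Under (U2), choose $\rho<\rho_2<\min(\rho_1,2\rho)$. Under (U3), choose $0<\rho_2<\min(\rho_1,\rho)$. The vector field in (5.3) is measurable in time. It is bounded and holomorphic for $|Q|<2$ and $X$ in a tube slightly wider than $\mathcal T_{\rho_2}$.

Picard iteration and Gronwall's lemma show that, for $t_0\le s\le t\le t'$ close to $t_0$, the solution is holomorphic in $z\in\mathcal T_{\rho_2}$, has $|Q^i|\le1$, and satisfies
$$|\dot X^i|\le C_1,\qquad\big|(X^i,\dot X^i)(s;t',z)-(X^i,\dot X^i)(s;t,z)\big|\le C(t'-t).\tag{5.4}$$
In particular, $|X^i(s;t,z)-z|\le C_1(t-s)$.

Integration by parts gives
$$\int_{t_0}^t\phi(s,X^i)\,ds=\Phi_t(x)-E^i_t(x),\qquad E^i_t(x):=\int_{t_0}^t\nabla\Phi_s(X^i)\cdot\dot X^i\,ds .$$

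**The two corrections agree to second order.** Subtract the two systems (5.3) at the same real point $x$. The forcing term in the integral equation is
$$\int_s^t\nabla\phi(s',X^2)\,ds'=\Big[\nabla\Phi_{s'}(X^2)\Big]_{s'=s}^{s'=t}-\int_s^t\nabla^2\Phi_{s'}(X^2)\,\dot X^2\,ds' .$$
By (5.2) it is $O(a(t))$. Gronwall's lemma gives $|X^1-X^2|+|\dot X^1-\dot X^2|\le Ca(t)$. Using (5.2) again,
$$\sup_{\mathbb R^d}|E^1_t-E^2_t|\le Ca(t)^2.$$

Write $E=E^1$. Integrate the first inequality of (5.1) against $\mu^1_t$ and the second against $\mu^2_t$, and subtract. For a.e. $t$,
$$\langle\Phi_t-E_t,\sigma_t\rangle+\langle\kappa(t)-U^1(t,\cdot),\mu^2_t\rangle\le Ca(t)^2.\tag{5.5}$$
The second term on the left is nonnegative.

**Lemma 5.1.** *Let $\mathcal H$ be a Hilbert space of functions with $|\langle g,\sigma\rangle|\le C\|g\|_{\mathcal H}\|\sigma\|_k$. Let $t\mapsto\tilde E_t\in\mathcal H$ be Lipschitz, with $\tilde E_{t_0}=0$ and $\langle\Phi_t-\tilde E_t,\sigma_t\rangle\le Ca(t)^2$ for a.e. $t$. Then, for $t$ near $t_0$,*
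$$a(t)\le C\int_{t_0}^t\|\partial_s\tilde E_s\|_{\mathcal H}\,ds .$$

*Proof.* Symmetry of $k$ and Fubini's theorem give
$$\int_{t_0}^t\langle\Phi_s,\sigma_s\rangle\,ds=\tfrac12\|\Sigma_t\|_k^2,\qquad\int_{t_0}^t\langle\tilde E_s,\sigma_s\rangle\,ds=\int_{t_0}^t\langle\partial_s\tilde E_s,\Sigma_t-\Sigma_s\rangle\,ds .$$
Hence
$$\tfrac12a(t)^2\le Ca(t)\int_{t_0}^t\|\partial_s\tilde E_s\|_{\mathcal H}\,ds+C(t-t_0)\,a(t)^2.$$
Absorb the last term. ∎

### 5.3 Case (U2)

Translate time so that $t_0=0$. Define
$$\|g\|_\varrho^2=\int|\hat g(\xi)|^2\langle\xi\rangle^{-\alpha}e^{2\varrho|\xi|}\,d\xi .$$
The two-sided bound on $\hat k$ gives
$$\|k*\sigma\|_\rho\le C\|\sigma\|_k,\qquad|\langle g,\sigma\rangle|\le C\|g\|_\rho\|\sigma\|_k.$$
We apply Lemma 5.1 with the norm $\|\cdot\|_\rho$. Estimating $\partial_tE$ loses derivatives and some width of analyticity. We control these losses in the spirit of the abstract Cauchy–Kovalevskaya theorem [19].

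**Lemma 5.2.** *There are $h_0,C>0$ with the following property. If $X$ and $g$ are holomorphic on $\mathcal T_{\rho_2}$ and $\sup|X(z)-z|\le h\le h_0$, then*
$$\|g\cdot(\varphi\circ X)\|_\rho\le C\sup|g|\ \|\varphi\|_{\rho+h}.$$

*Proof.* Choose an integer $n\ge0$ and a real $l\ge0$ with $2n-l-\frac{d+1}2=-\alpha$. Polar coordinates and Laplace's method give
$$\int_{|y|<\varrho}e^{-2y\cdot\xi}(\varrho-|y|)^l\,dy\asymp e^{2\varrho|\xi|}\langle\xi\rangle^{-l-(d+1)/2},$$
uniformly for $\varrho\in[\rho,2\rho]$. By the Plancherel and Paley–Wiener theorems, functions holomorphic on $\mathcal T_\varrho$ therefore satisfy
$$\|\varphi\|^2_\varrho\asymp\sum_{|j|\le n}\int_{\mathcal T_\varrho}|\partial^j\varphi(z)|^2\,(\varrho-|\operatorname{Im}z|)^l\,d\mathrm{vol}(z).$$

On $\mathcal T_\rho$, Cauchy's estimates bound the derivatives of $g$ and $X$, and give $\|\nabla X-\mathrm{Id}\|\le1/2$ if $h_0$ is small. So $X$ is injective on the convex set $\mathcal T_\rho$, and its real Jacobian is bounded below. Moreover,
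$$\rho-|\operatorname{Im}z|\le\rho+h-|\operatorname{Im}X(z)|.$$
The chain rule and the change of variables $z\mapsto X(z)$ finish the proof. ∎

Next split frequencies at $|\xi|=N\ge1$. Above $N$, use $|\hat\Sigma_s|\le C$, which follows from the mass bound. For $j\le2$ and $0\le h\le\rho/4$ this gives
$$\|\nabla^j\Phi_s\|_{\rho+h}\le CN^je^{hN}a(s)+Ce^{-\rho N/2}.\tag{5.6}$$

For $t<t'$, write $X=X^1(s;t,\cdot)$ and $X'=X^1(s;t',\cdot)$. Then
$$
\begin{aligned}
E_{t'}-E_t={}&\int_t^{t'}\nabla\Phi_s(X')\cdot\dot X'\,ds+\int_0^t\nabla\Phi_s(X')\cdot(\dot X'-\dot X)\,ds\\
&+\int_0^t\!\!\int_0^1\nabla^2\Phi_s\big(X+\vartheta(X'-X)\big)\,[X'-X,\dot X]\,d\vartheta\,ds .
\end{aligned}
$$
Every map composed with a derivative of $\Phi_s$ here is within $C_1(t'-s)$ of the identity. By (5.4), Lemma 5.2 and (5.6), $E$ is Lipschitz for $\|\cdot\|_\rho$, and for a.e. $t$
$$\|\partial_tE_t\|_\rho\le C\Big[Na(t)+N^2\int_0^te^{C_1N(t-s)}a(s)\,ds+e^{-\rho N/2}\Big].$$
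This holds on an interval $[0,t_1]$, with $t_1$ and $C$ independent of $N$.

By (5.5), Lemma 5.1 applies with $\tilde E=E$. For $\Gamma>C_1$, put $B=\sup_{t\le t_1}e^{-\Gamma Nt}a(t)$. We obtain
$$B\le C\Big(\frac1\Gamma+\frac1{\Gamma(\Gamma-C_1)}\Big)B+Ce^{-\rho N/2}.$$
Fix $\Gamma$, independently of $N$, so that the coefficient of $B$ on the right is at most $1/2$. Then
$$a(t)\le2Ce^{N(\Gamma t-\rho/2)}.$$
Letting $N\to\infty$ gives $a(t)=0$ for $t<\min(t_1,\rho/(2\Gamma))$.

### 5.4 Case (U3)

Now $E_t$ need not lie in the space dual to $\|\cdot\|_k$. We replace it by an interpolant, and absorb the error using the second term of (5.5). Let $J$ be a compact interval containing all the sets $Z^i(t)$.

**Step 1: a polynomial lower bound.** We construct real monic polynomials $P_t$ of fixed degree $n$, Lipschitz in $t$ near $t_0$, such that $P_{t_0}$ has only real roots and, for some $c_2>0$,
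$$\kappa(t)-U^1(t,x)\ge c_2|P_t(x)|\qquad(x\in J).\tag{5.7}$$

Solve the differential equations in (5.3), with $i=1$, forward from time $0$ with initial data $(y,-u_0'(y))$. Since $p$ is constant, $\dot Q$ is bounded and the solution exists on $[0,T]$. Let $\Xi_t(y)$ be its position, and let $F_t(y)$ be the value of this path minus $\kappa(t)$. Both functions extend holomorphically to a complex neighbourhood of any compact interval, and are uniformly Lipschitz in $t$ there. For real $y$ we have $F_{t_0}(y)\le u_0(y)+C$, which tends to $-\infty$ as $|y|\to\infty$. So the zeros of $F_{t_0}$ are isolated.

For $x\in J$, the constant path bounds $U^1(t,x)$ below. Every maximizer therefore starts in a fixed compact interval $J'$. It satisfies the differential equations in (5.3) and the transversality condition $Q(0)=-u_0'(X(0))$. So for some $y\in J'$,
$$x=\Xi_t(y),\qquad\kappa(t)-U^1(t,x)=|F_t(y)|.$$

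Choose a thin rectangle $\mathcal R$ around $J'$, symmetric about the real axis, such that $F_{t_0}$ has only real zeros in $\mathcal R$ and none on $\partial\mathcal R$. For $t$ near $t_0$, $F_t$ has a constant number $n$ of zeros $y_j(t)$ in $\mathcal R$, counted with multiplicity. Apply the minimum modulus principle to $F_t(y)/\prod_j(y-y_j(t))$, and use that $\Xi_t$ is Lipschitz on $\mathcal R$:
$$|F_t(y)|\ge c'\prod_j|y-y_j(t)|\ge c_2\prod_j|\Xi_t(y)-\Xi_t(y_j(t))|.$$
So (5.7) holds with $P_t(x)=\prod_j\big(x-\Xi_t(y_j(t))\big)$. The power sums of its roots are
$$\frac1{2\pi i}\oint_{\partial\mathcal R}\Xi_t(y)^l\,\frac{F_t'(y)}{F_t(y)}\,dy.$$
They are real and Lipschitz in $t$, and hence so are the coefficients of $P_t$.

**Step 2: interpolation.** Fix a contour in $\mathcal T_{\rho_2}$ surrounding $J$ and the roots of $P_{t_0}$. For $g$ bounded and holomorphic on $\mathcal T_{\rho_2}$, and $x$ inside the contour, Cauchy's formula gives
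$$g(x)=\frac{P_t(x)}{2\pi i}\oint\frac{g(z)\,dz}{P_t(z)(z-x)}+\frac1{2\pi i}\oint\frac{g(z)}{P_t(z)}\,\frac{P_t(z)-P_t(x)}{z-x}\,dz.\tag{5.8}$$
The last term is the remainder of $g$ modulo $P_t$. It is a polynomial of degree less than $n$, and the remainder map is Lipschitz in $t$ in operator norm.

The remainders of the real translates of $k$ modulo $P_{t_0}$ span all polynomials of degree less than $n$. Otherwise a nonzero distribution $\Psi$ supported on the roots would satisfy $k*\Psi=0$. The entire function $\hat\Psi$ would then vanish on the nonempty open set $\{\hat k>0\}$, which is impossible.

Choose $n$ translates whose remainders form a basis, and let $\mathcal H$ be their span. The remainders still form a basis for $t$ near $t_0$. Let $\tilde E_t\in\mathcal H$ have the same remainder modulo $P_t$ as $E_t$. If $n=0$, take $\tilde E=0$.

By (5.2) and (5.4), $\sup_{\mathcal T_{\rho_2}}|E_{t'}-E_t|\le C(t'-t)\,a(t')$. Together with (5.8), applied to $E_t-\tilde E_t$, this gives
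$$\|\partial_t\tilde E_t\|_{\mathcal H}\le Ca(t),\qquad|E_t-\tilde E_t|\le C(t-t_0)\,|P_t|\quad\text{on }J .$$

By (5.7), $P_t$ vanishes on $\operatorname{supp}\mu^1_t$, and for $t$ near $t_0$
$$|\langle E_t-\tilde E_t,\sigma_t\rangle|\le\langle\kappa(t)-U^1(t,\cdot),\mu^2_t\rangle.$$
Hence (5.5) yields $\langle\Phi_t-\tilde E_t,\sigma_t\rangle\le Ca(t)^2$. By (5.2), the finite-dimensional space $\mathcal H$ satisfies the hypothesis of Lemma 5.1. That lemma gives $a(t)\le C\int_{t_0}^ta(s)\,ds$, so $a=0$ near $t_0$. This proves Theorem B. ∎

## 6. Proof of Theorem A

**Part 1.** Proposition 4.3 provides a relaxed solution $D$ on $[0,T]$. At time $0$ we have $\underline u=\overline u=u_0^+$. By Lemma 3.2(a), there is a largest $T_*$ such that $\underline u=\overline u$ up to time $T_*$.

Let $D'$ be another relaxed solution, or the field of a solution, on any initial time interval. Suppose that $D'=D$ up to a time $t_0\le T_*$. Then both have the same datum $U_0$ in Lemma 3.4. By Lemma 3.5(b) and Theorem B, they agree up to time $t_0+\tau$. Here it matters that (U1) and (U2) require no regularity of the datum.

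After finitely many steps, the last with $t_0=T_*$, we get $D'=D$ up to time $T_1$. Lemma 3.5(b) also shows that $D$ is the field of a solution on $[0,T_1]$. Under (U2), the field determines $\mu$.

**Part 2.** By Part 1, the limits of all good sequences coincide on $[0,T_1]$. The first assertion follows from (4.5). The second follows from Proposition 4.3(i), with each $\mathcal J_n$ a single individual.

**Part 3.** Work along a convergent good sequence. Under (U1), $\nu_t$ is a Dirac mass for a.e. $t\le T_1$. So $Y^n$ converges in measure on $[0,T_1]$, which proves the claim.

Under (U2), multiply (4.2) by $\varepsilon_n$, and then use Lemmas 3.3 and 3.5(b):
$$\lim_n\int_0^{T_1}\|\mu^{K_n}_t\|_k^2\,dt=\int_0^{T_1}\langle r-\dot\kappa,\mu_t\rangle\,dt=\int_0^{T_1}\|\mu_t\|_k^2\,dt .$$
By the mass bound, weak convergence extends to test functions in $L^1(0,T;C(\mathcal B))$, and in particular to $k*\mu_t$. Expanding the square gives
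$$\int_0^{T_1}\|\mu^{K_n}_t-\mu_t\|_k^2\,dt\to0.$$
Now use (5.2). For the assertion on $d_{BL}$, note that $\|\cdot\|_k$ metrizes weak convergence on the compact set of measures on $\mathcal B$ of mass at most $M$.

**Part 4.** Let $\Theta$ be a small open ball around $0$ in $C^1([0,T])$, on which $\mathcal B$ and $M$ are uniform and the delay is at least some $\tau'>0$. For rational $(t,x)$, define
$$g_{t,x}(\theta)=\sup\{\overline u(t,x):D\text{ is a relaxed solution of the $\theta$-model}\}.$$
By Lemmas 3.2(b) and 3.5(a), each $g_{t,x}$ is upper semicontinuous. So these countably many functions are simultaneously continuous at a residual set of points of $\Theta$. Fix such a point, and rename the data so that it is $\theta=0$. Suppose that $T_*<T$.

If $T_*=0$, put $t_0=0$ and $\chi\equiv1$. Otherwise choose $t_0\in(0,T_*)$ with $t_0+\tau'>T_*$, and put $\chi(t)=((t-t_0)^+)^2$. Choose $t_1$ with $T_*<t_1<\min(T,t_0+\tau')$.

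For small $a>0$, every relaxed solution of the $(-a\chi)$-model equals $D$ on $[0,t_1]$. Indeed, before $t_0$ the data agree, and Part 1 applies. On $[t_0,t_1]$ both fields solve the same classical problem, because the perturbation shifts $U$ and $\kappa$ equally.

Let $t\in(T_*,t_1]$, and let $\gamma$ be viable on $[0,t]$ in the perturbed model. Its unperturbed value satisfies $V_\gamma\ge a\chi$. So $\gamma$ is viable in the original model, and
$$V_\gamma\ge a\chi(T_*)>0\quad\text{on }[T_*,t].$$
Since $\underline u=\overline u$ at time $T_*$, we can replace the part of $\gamma$ before $T_*$ by a strictly viable path, with an arbitrarily small loss of value. The resulting path is strictly viable. Therefore
$$g_{t,x}(-a\chi)\le\underline u(t,x).$$
Letting $a\downarrow0$ gives $\overline u(t,x)\le g_{t,x}(0)\le\underline u(t,x)$ at rational points. By Lemma 3.2(a), $\underline u=\overline u$ up to time $t_1$. This contradicts the definition of $T_*$. ∎

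## 7. Consequences, examples and open cases

**The classical equation as a stochastic limit.** By Lemma 3.5(b) with $t_0=0$, every limit solves the classical problem up to time $\min(T,\tau)$. So Part 3 of Theorem A holds on this interval, with the classical solution as limit and no genericity assumption. The same proof works under (U3). Adding a large constant to $u_0$ and $\kappa$ makes $\tau>T$ without changing the classical problem. This gives existence for (1.1), and derives it from the individual-based model on any time interval.

**The population can split.** Take $d=1$, $k(x)=1/(1+x^2)$, $G$ centred, and $p$ and $\kappa$ constant. Put
$$u_0=\kappa-x^2,\qquad\mu^*=\delta_{-1}+\delta_1,\qquad r=k*\mu^*-\frac{(x^2-1)^2}{2(x^2+1)^2}.$$
Then (U2) holds. The function $r-k*\mu^*$ is nonpositive and vanishes at $\pm1$. Lemma 3.3 gives $\langle r-k*\mu_t,\mu_t\rangle=0$ for the classical solution. Hence
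$$\|\mu_t-\mu^*\|_k^2\le\langle r-k*\mu_t,\mu^*\rangle.$$
Testing $U\le\kappa$ on the constant paths at $\pm1$ yields
$$\int_0^T\|\mu_t-\mu^*\|_k^2\,dt\le2\qquad\text{for every }T.$$
So a population whose initial exponent has a single peak spends all but a bounded amount of time near two coexisting traits.

**The concave case needs no perturbation.** Assume (U1), with $p$ constant, $u_0$ concave, and $r(t,\cdot)-f(\cdot,I)$ concave on $\mathcal B$ for all $t$ and $I$. Then $V_\gamma(s)$ is concave in $\gamma$. A nontrivial convex combination of a viable path and a strictly viable path is therefore strictly viable. By Lemma 3.2(a), $\underline u(t,\cdot)=\overline u(t,\cdot)$ whenever $\underline u(t,\cdot)\not\equiv0$. So either $T_*=T$, or the whole population has reached exponent zero at time $T_*$.

**Some restriction at the floor is necessary.** Let $u_0=0$ at one point $x_0$ and $u_0=-\infty$ elsewhere, with $r(0,x_0)>0$. The empty population satisfies our assumptions. So does a population of $\lfloor K^{a_K}\rfloor$ individuals at $x_0$, for any $a_K\downarrow0$. If $a_K$ decreases slowly enough, Lemmas 4.1 and 4.2 and a diagonal argument show that this second population reaches a positive exponent. Thus the data do not determine the limit after $T_*=0$.

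**What is not proved.** The generic perturbations in Theorem A depend on time, and we do not prove genericity among autonomous models. For the exact Gaussian kernel, we prove uniqueness only for the classical problem in dimension one with analytic data. For kernels outside (U1)–(U3), such as general asymmetric kernels or kernels of finite rank at least two, Theorem C describes the limit points, but their uniqueness remains open.

## References

1. G. Barles, S. Mirrahimi, B. Perthame, Concentration in Lotka–Volterra parabolic or integral equations: a general convergence result. *Methods Appl. Anal.* 16 (2009).
2. J. Berestycki, É. Brunet, J. W. Harris, S. C. Harris, M. I. Roberts, Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. arXiv:1203.0513.
3. V. Calvez, K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton–Jacobi equation. arXiv:1809.05317.
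4. N. Champagnat, B. Henry, A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources. *Ann. Appl. Probab.* 29 (2019).
5. N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively with many resources. arXiv:1006.0803.
6. N. Champagnat, S. Méléard, S. Mirrahimi, V. C. Tran, Filling the gap between individual-based evolutionary models and Hamilton–Jacobi equations. arXiv:2205.00770.
7. N. Champagnat, S. Méléard, S. Mirrahimi, V. C. Tran, From stochastic individual-based models to free-boundary Hamilton–Jacobi equations. arXiv:2604.06516.
8. N. Champagnat, S. Méléard, V. C. Tran, Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. *Ann. Appl. Probab.* 31 (2021).
9. L. Coquille, A. Kraut, C. Smadi, Stochastic individual-based models with power law mutation rate on a general finite trait space. *Electron. J. Probab.* 26 (2021).
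10. O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton–Jacobi approach. *Theor. Popul. Biol.* 67 (2005).
11. R. Durrett, J. Mayberry, Traveling waves of selective sweeps. *Ann. Appl. Probab.* 21 (2011).
12. P.-E. Jabin, Small populations corrections for selection-mutation models. *Netw. Heterog. Media* 7 (2012).
13. P.-E. Jabin, G. Raoul, On selection dynamics for competitive interactions. *J. Math. Biol.* 63 (2011).
14. A. Jeddi, Asymptotic behavior of some stochastic models in population dynamics: a Hamilton–Jacobi approach. arXiv:2602.20825.
15. A. Lorz, S. Mirrahimi, B. Perthame, Dirac mass dynamics in multidimensional nonlocal parabolic equations. *Comm. Partial Differential Equations* 36 (2011).
16. P. Maillard, G. Raoul, J. Tourniaire, Spreading speed of locally regulated population models in macroscopically heterogeneous environments. arXiv:2105.06985.
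17. S. Mirrahimi, G. Barles, B. Perthame, P. E. Souganidis, A singular Hamilton–Jacobi equation modeling the tail problem. *SIAM J. Math. Anal.* 44 (2012).
18. S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton–Jacobi equations with constraint: uniqueness and constructive approach. arXiv:1505.05994.
19. L. Nirenberg, An abstract form of the nonlinear Cauchy–Kowalewski theorem. *J. Differential Geom.* 6 (1972).
20. B. Perthame, G. Barles, Dirac concentrations in Lotka–Volterra parabolic PDEs. *Indiana Univ. Math. J.* 57 (2008).
21. B. Perthame, M. Gauduchon, Survival thresholds and mortality rates in adaptive dynamics: conciliating deterministic and stochastic simulations. *Math. Med. Biol.* 27 (2010).
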